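\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\gi}{\gamma_\infty}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points with small relative Engel sinks]{On profinite groups with automorphisms whose fixed points have small relative Engel sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $g$ of a profinite group has a small local sink on a closed subgroup $H$ if one set of cardinality less than $2^{\aleph_0}$ contains all sufficiently long commutators $[...[[x,g],g],\dots,g]$ for every $x$ in some open subgroup of $H$. Let an elementary abelian group of order $q^2$, with subgroups $A_0,\dots,A_q$ of order $q$, act coprimely on a profinite group $G$. We prove that $G$ is finite-by-(locally nilpotent) if every element of $C_G(A_i)$ has a small local sink on $C_G(A_{i+1})$, for each $i$ modulo $q+1$. Khukhro and Shumyatsky obtained this conclusion from countable sinks on the whole of $G$. More generally, for every finite abelian group of coprime operators we determine exactly which families of pairs of centralizers force this conclusion.
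\end{abstract}
\maketitle

\section{Introduction}

A finite or profinite group $G$ with a coprime action of a non-cyclic finite abelian group $A$ is generated by the centralizers $C_G(a)$, where $a\in A^\#=A\setminus\{1\}$. One can therefore hope to verify a property of $G$ by looking only at fixed points. This paper is concerned with properties of Engel type.

Put $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$. An element $g\in G$ is (left) Engel if for each $x\in G$ we have $[x,{}_ng]=1$ for some $n$, and right Engel if for each $x\in G$ we have $[g,{}_nx]=1$ for some $n$. Wilson and Zelmanov \cite{wi-ze} showed that a profinite group consisting of Engel elements is locally nilpotent. Acciarri, Shumyatsky, and Silveira showed that it is enough to consider fixed points.

\begin{theorem}[{\cite[Theorem~B2]{ass}}]\label{t-ass}
Let an elementary abelian group $A$ of order $q^2$, for a prime $q$, act coprimely on a profinite group $G$. If the centralizers $C_G(a)$, $a\in A^\#$, consist of Engel elements of $G$, then $G$ is locally nilpotent.
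\end{theorem}

Three other hypotheses on a coprime action are known to have the same effect.
\begin{itemize}
\item $A$ is elementary abelian of order $q^3$, and all the $C_G(a)$, $a\in A^\#$, are locally nilpotent (Acciarri and Shumyatsky \cite{acc-shu}).
\item $A$ has prime order, and $C_G(A)$ consists of right Engel elements (Acciarri, Khukhro, and Shumyatsky \cite{aks}).
\item $A$ is cyclic, $C_G(A)$ consists of right Engel elements, and all the $C_G(a)$, $a\in A^\#$, consist of left Engel elements (Machado and Shumyatsky \cite{mac-shu}).
\end{itemize}

Khukhro and Shumyatsky relaxed the Engel condition by means of Engel sinks. We need a relative form of their notion.

\begin{definition*}
Let $g$ be an element and $X$ a subset of a group $G$. A set $\E\subseteq G$ is an \emph{Engel sink of $g$ on $X$} if, for each $x\in X$, we have $[x,{}_ng]\in\E$ for all large enough $n$.
\end{definition*}

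The usual Engel sinks are those on $X=G$. By \cite{ks-count}, a compact group all of whose elements have countable Engel sinks is finite-by-(locally nilpotent). Our starting point is the version of that result with automorphisms.

\begin{theorem}[{Khukhro and Shumyatsky \cite[Theorem~1.3]{ks}}]\label{t-ks}
Let an elementary abelian group $A$ of order $q^2$, for a prime $q$, act coprimely on a profinite group $G$. If all elements of the centralizers $C_G(a)$, $a\in A^\#$, have countable Engel sinks on $G$, then $G$ is finite-by-(locally nilpotent).
\end{theorem}

Here only the second entry of $[x,{}_ng]$ is a fixed point, while the first runs over all of $G$. We show that the first entry can be confined to an arbitrarily small neighbourhood of $1$ in a single other centralizer.

\begin{definition*}
An element $g$ of a profinite group has a \emph{small local sink} on a closed subgroup $H$ if $g$ has an Engel sink of cardinality less than $2^{\aleph_0}$ on some open subgroup of $H$.
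\end{definition*}

The open subgroup may depend on $g$. The subgroup $H$ need not be normalized by $g$, so the sequence $[x,{}_ng]$ may leave $H$ at its first step.

\begin{theorem}\label{t-main}
Let $A$ be an elementary abelian group of order $q^2$ for a prime $q$. List its subgroups of order $q$ in any way as $A_0,\dots,A_q$, and put $A_{q+1}=A_0$. Suppose that $A$ acts coprimely on a profinite group $G$ and that, for $i=0,\dots,q$, every element of $C_G(A_i)$ has a small local sink on $C_G(A_{i+1})$. Then $G$ has a finite normal subgroup with locally nilpotent quotient.
\end{theorem}

The bound on the cardinality cannot be relaxed, because every countably based profinite group has at most $2^{\aleph_0}$ elements. Moreover, none of the $q+1$ conditions can be omitted. Both this fact and Theorem~\ref{t-main} follow from a criterion valid for all finite abelian operator groups.

\begin{definition*}
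Let $A$ be a finite abelian group, and $\F$ a family of ordered pairs of subgroups of $A$. An \emph{$\F$-group} is a profinite group $G$ with a coprime action of $A$ such that, for each $(B,D)\in\F$, every element of $C_G(B)$ has a small local sink on $C_G(D)$. The family $\F$ is \emph{complete} if for any subgroups $K,J\leq A$ with cyclic quotients $A/K$ and $A/J$ there is $(B,D)\in\F$ such that
\begin{equation}\label{e-complete}
B\leq K\qquad\text{and}\qquad D\cap K\leq J.
\end{equation}
\end{definition*}

Let $\gi(G)$ denote the intersection of the (closed) terms of the lower central series of $G$.

\begin{theorem}\label{t-crit}
Let $A$ be a finite abelian group, and $\F$ a family of ordered pairs of its subgroups.
\begin{itemize}
\item[\rm(a)] If $\F$ is complete and $G$ is an $\F$-group, then $\gi(G)$ is finite and $G/\gi(G)$ is locally nilpotent.
\item[\rm(b)] If $\F$ is not complete, then there is a metabelian $\F$-group $G$ that is not finite-by-(locally nilpotent). It can be chosen so that, for each $(B,D)\in\F$, every element of $C_G(B)$ has a finite Engel sink on the whole of $C_G(D)$.
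\end{itemize}
\end{theorem}

For example, if $A$ is elementary abelian of order $q^3$, then the pairs $(B,B)$ with $|B|=q$ form a complete family. If $A$ is cyclic, then so do the pairs $(B,1)$ with $B\ne1$ together with $(1,A)$. Thus part (a) also provides versions with sinks of the results of \cite{aks,acc-shu,mac-shu}. For trivial sinks we obtain the following criterion, which contains those three results and Theorem~\ref{t-ass}.

\begin{corollary}\label{c-engel}
For $A$ and $\F$ as in Theorem~\ref{t-crit}, the following are equivalent.
\begin{itemize}
\item[\rm(i)] The family $\F^*=\F\cup\{(BD,B)\mid (B,D)\in\F\}$ is complete.
\item[\rm(ii)] A profinite group $G$ with a coprime action of $A$ is locally nilpotent whenever for all $(B,D)\in\F$, $g\in C_G(B)$, and $x\in C_G(D)$ there is $n$ such that $[x,{}_ng]=1$.
\end{itemize}
\end{corollary}

The proof does not use Theorems~\ref{t-ass} and~\ref{t-ks}. In \S\,\ref{s-prel} we derive a commutator identity with constants from a small local sink. Pronilpotent groups are treated in \S\,\ref{s-nilp}. As in \cite{ks99,ks,wi-ze}, the main tool is Zelmanov's theorem on Lie algebras, and the polynomial identity comes from the Bahturin--Zaicev theorem. From \cite{aks,mac-shu} we take the observation that repeated multiplication by an eigenvector leads into a fixed-point subspace. Our hypothesis gives no direct information on eigenvectors over an extension field, and we overcome this by applying Zelmanov's theorem over two fields in turn. Working with the lower central series allows us to treat all primes at once and to dispense with the $p$-adic analytic groups used in \cite{ks}.

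The finiteness of $\gi(G)$ is proved in \S\,\ref{s-prof}; this step depends on the classification of finite simple groups through \cite{wan-che}. Sharpness is established in \S\,\ref{s-sharp}. Commutativity of $A$ is essential for our method, and we do not obtain a criterion for non-abelian operator groups.

\section{Preliminaries}\label{s-prel}

Subgroups of profinite groups are understood to be closed, and generation is topological; see \cite{rib-zal} for the general theory. The largest normal pronilpotent subgroup of $G$ is denoted by $F(G)$. Commutators are left-normed, with $[x,y]=x^{-1}x^y$, and linear operators are written on the right. We often use the Baire category theorem: among countably many closed sets covering a profinite group, one contains a coset of an open normal subgroup.

From now on $A$ is a finite abelian group. An action of $A$ on a profinite group $G$ is \emph{coprime} if it is by continuous automorphisms and no prime divisor of $|A|$ divides the order of $G$. It need not be faithful. The following facts are standard; see \cite[\S\,2]{ks}.

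\begin{lemma}\label{l-coprime}
Let $A$ act coprimely on a profinite group $G$. Then $G$ has an $A$-invariant Sylow $p$-subgroup for every prime $p$. If $N$ is an $A$-invariant normal subgroup, then $C_{G/N}(B)=C_G(B)N/N$ for every $B\leq A$.
\end{lemma}

It follows that $A$-invariant subgroups of $\F$-groups, and quotients of $\F$-groups by $A$-invariant normal subgroups, are $\F$-groups. A complete family is non-empty, and $C_G(A)\leq C_G(B)\cap C_G(D)$ for every pair $(B,D)$. Hence for a complete family $\F$ and an $\F$-group $G$,
\begin{equation}\label{e-ca}
\text{every element of $C_G(A)$ has a small local sink on $C_G(A)$.}
\end{equation}

The next lemma is a variant, for a sequence of maps, of the Cantor set argument of Detomi, Klopsch, and Shumyatsky \cite{dks}.

\begin{lemma}\label{l-const}
Let $X$ be a non-empty closed subset of a profinite group $G$, and let $g\in G$ have an Engel sink $\E$ on $X$ with $|\E|<2^{\aleph_0}$. Then for some $n\geq1$ the map $x\mapsto[x,{}_ng]$ is constant on a non-empty relatively open subset of $X$.
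\end{lemma}

\begin{proof}
Put $f(x)=[x,g]$ and suppose that the assertion is false. Then every iterate $f^n$ takes infinitely many values on every non-empty open subset of $X$, since otherwise its fibres there would be open.

We construct non-empty clopen sets $X_\sigma\subseteq X$ indexed by the finite binary strings $\sigma$, starting with $X$ for the empty string. Given the sets for the strings of length $n-1$, choose two points in each of them so that the $2^n$ chosen points have distinct images under $f^n$. Let $X_{\sigma0},X_{\sigma1}\subseteq X_\sigma$ be clopen neighbourhoods of the two points chosen in $X_\sigma$, so small that the $2^n$ new sets have pairwise disjoint images under $f^n$.

For each infinite binary string $\omega$, compactness gives a point $x_\omega$ lying in $X_\sigma$ for all initial segments $\sigma$ of $\omega$. If $\omega\ne\omega'$, then $f^n(x_\omega)\ne f^n(x_{\omega'})$ for all large $n$, and hence for all $n$. Choose $n_\omega$ with $f^{n_\omega}(x_\omega)\in\E$. Then $\omega\mapsto(n_\omega,f^{n_\omega}(x_\omega))$ embeds a set of cardinality $2^{\aleph_0}$ in $\N\times\E$, a contradiction.
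\end{proof}

In the following lemma it is important that the conjugating elements lie in a prescribed normal subgroup.

\begin{lemma}\label{l-ident}
Let $H$ be a subgroup and $M$ a normal subgroup of a profinite group $G$. If $g\in G$ has a small local sink on $H$, then there are an open normal subgroup $N$ of $G$ and elements $t_1,\dots,t_n\in M$, $n\geq 1$, such that
$$
[u,g^{t_1},\dots,g^{t_n}]=1\qquad\text{for all }u\in H\cap M\cap N.
$$
\end{lemma}

\begin{proof}
Let $U$ be an open subgroup of $H$ on which $g$ has a sink of cardinality less than $2^{\aleph_0}$. Apply Lemma~\ref{l-const} to $U\cap M$. We obtain $n\geq1$, an element $b\in U\cap M$, and an open normal subgroup $N$ with $H\cap N\leq U$ such that $[ub,{}_ng]=[b,{}_ng]$ for all $u\in H\cap M\cap N$.

Put $b_i=[b,{}_ig]$, $c_0=1$, $c_{i+1}=c_ib_i$, and $t_{i+1}=c_i^{-1}$. All these elements lie in $M$. The formula $[xy,g]=[x,g]^y[y,g]$ gives by induction
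$$
[ub,{}_ig]=[u,g^{t_1},\dots,g^{t_i}]^{c_i}\,b_i.
$$
It remains to take $i=n$.
\end{proof}

Completeness will be used in the following form. A character here is a homomorphism into the multiplicative group of a fixed algebraically closed field.

\begin{lemma}\label{l-char}
Let $\F$ be complete, let $A/K$ be cyclic, and let $\theta$ be a character of $K$. Then there is $(B,D)\in\F$ such that $B\leq K$ and $\theta$ extends to a character of $A$ that is trivial on $D$.
\end{lemma}

\begin{proof}
The multiplicative group of the field is divisible, so characters of subgroups extend to $A$. Let $J$ be the kernel of some extension of $\theta$. Then $A/J$ is cyclic, and we can choose $(B,D)$ satisfying \eqref{e-complete}. Since $\theta$ is trivial on $D\cap K$, it extends to a character of $KD$ trivial on $D$, and then to $A$.
\end{proof}

\section{Pronilpotent groups}\label{s-nilp}

In this section and the next, the family $\F$ is complete. Here we prove the following.

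\begin{theorem}\label{t-pronilp}
Every pronilpotent $\F$-group is locally nilpotent.
\end{theorem}

We need two results on Lie algebras over a field. Such an algebra is \emph{PI} if it satisfies a non-trivial polynomial identity. The identity can be taken multilinear, so this property is preserved by field extensions. The elements of a set $Y$ are counted among the commutators in $Y$.

\begin{theorem}[{Zelmanov \cite[Theorem~1.1]{ze}}]\label{t-z}
A PI Lie algebra generated by a finite set $Y$ is nilpotent if all commutators in $Y$ are ad-nilpotent.
\end{theorem}

\begin{theorem}[Bahturin and Zaicev \cite{bah-zai}]\label{t-bz}
Let a finite soluble group $S$ act by automorphisms on a Lie algebra $L$ over a field in which $|S|\neq0$. If $C_L(S)$ is PI, then $L$ is PI.
\end{theorem}

\begin{lemma}\label{l-assoc}
Let $Y$ be a finite subset of an associative algebra over a field. If the Lie algebra $H$ generated by $Y$ is PI and all Lie commutators in $Y$ are nilpotent, then the associative algebra (without unity) generated by $Y$ is nilpotent.
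\end{lemma}

\begin{proof}
Nilpotent elements are ad-nilpotent, so $H$ is nilpotent by Theorem~\ref{t-z}. Hence $H$ has a finite basis consisting of commutators in $Y$. The associative algebra generated by $Y$ is spanned by the ordered monomials in this basis, so it is finite-dimensional. It is nilpotent by Jacobson's theorem on weakly closed sets of nilpotent elements \cite[Ch.~II, \S\,2]{jac}.
\end{proof}

Every finite subset of an $\F$-group lies in a finitely generated $A$-invariant subgroup. So for the rest of the section we fix a finitely generated pronilpotent $\F$-group $G$, and we must show that it is nilpotent.

Write $G_i=\gamma_i(G)$. By compactness every open subgroup of $G$ contains some $G_i$. Let
$$
L=\bigoplus_{i\geq1}L_i,\qquad L_i=G_i/G_{i+1},
$$
be the associated Lie ring. It is a Lie algebra over the ring $\Lambda=\prod_{p\nmid|A|}\Z_p$, in which $|A|$ is invertible. Each $L_i$ is a finitely generated $\Lambda$-module, $L_{i+1}=[L_i,L_1]$, and $A$ acts on $L$ by $\Lambda$-linear automorphisms. By Lemma~\ref{l-coprime}, for $B\leq A$ the subgroup $C_{L_i}(B)$ is the image of $C_{G_i}(B)$.

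We first obtain an identity from a coset identity, as in \cite{wi-ze}, using Higman's linearization of group words.

\begin{lemma}\label{l-pi}
There are $n,k\geq1$ such that
\begin{equation}\label{e-lin}
\sum_{\sigma\in S_n}[x,y_{\sigma(1)},\dots,y_{\sigma(n)}]=0
\end{equation}
for all $x,y_1,\dots,y_n\in\bigoplus_{i\geq k}C_{L_i}(A)$.
\end{lemma}

\begin{proof}
The group $C=C_G(A)$ is countably based. For $n\geq1$ and a coset $X$ of an open normal subgroup of $C$, consider the set of all $g\in C$ such that $x\mapsto[x,{}_ng]$ is constant on $X$. These countably many sets are closed, and they cover $C$ by \eqref{e-ca} and Lemma~\ref{l-const}. Hence there are $n$, an open normal subgroup $N$ of $C$, and $b,c\in C$ such that
$$
[ub,{}_n\,vc]=[b,{}_n\,vc]\qquad\text{for all }u,v\in N.
$$
Choose $k$ with $C\cap G_k\leq N$.

Let $\Phi$ be the abstract free group on the symbols $u,v_1,\dots,v_n,b,c$. Call $u,v_1,\dots,v_n$ the variables. Call a word a \emph{law} if it takes the value $1$ whenever the variables take values in $N$ and $b,c$ take the values found above. Thus
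$$
w=[ub,{}_n\,(v_1\cdots v_nc)]\cdot[b,{}_n\,(v_1\cdots v_nc)]^{-1}\in\gamma_{n+1}(\Phi)
$$
is a law. For a variable $z$, let $\delta_z$ be the endomorphism of $\Phi$ that sends $z$ to $1$ and fixes the other symbols. For each variable $z$ in turn, replace $w$ by $w\,\delta_z(w)^{-1}$. Since the $\delta_z$ are commuting idempotents, the result is a law $w_1$ with $\delta_z(w_1)=1$ for every variable $z$.

In $\gamma_{n+1}(\Phi)/\gamma_{n+2}(\Phi)$ the image of $w$ is the Lie element $[u,{}_n(v_1+\dots+v_n+c)]$. The image of $w_1$ is the sum of those terms of this element that involve all the variables. Therefore
$$
w_1=\Big(\prod_{\sigma\in S_n}[u,v_{\sigma(1)},\dots,v_{\sigma(n)}]\Big)w_2,
$$
where $w_2\in\gamma_{n+2}(\Phi)$ and $\delta_z(w_2)=1$ for every variable $z$.

Now give $u,v_1,\dots,v_n$ values in $C\cap G_{d_0},\dots,C\cap G_{d_n}$, respectively, where all $d_i\geq k$, and put $d=\sum d_i$. Modulo $\gamma_{d+1}(\Phi)$ the word $w_2$ is uniquely an ordered product of powers of basic commutators \cite[Ch.~11]{hall}. Each $\delta_z$ kills the basic commutators involving $z$ and fixes the others. By uniqueness, every basic commutator occurring in $w_2$ involves all the variables and has weight at least $n+2$. Hence the value of $w_2$ lies in $G_{d+1}$. This proves \eqref{e-lin} for homogeneous elements, and the general case follows by linearity.
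\end{proof}

The next lemma transfers the hypothesis from $C_L(D)$ to its products with elements of $C_L(B)$.

\begin{lemma}\label{l-nil}
Let $(B,D)\in\F$, and let $y,z_1,\dots,z_r$, where $r\geq0$, be homogeneous elements of $C_L(B)$. Then there is $n$ such that
$$
[C_{L_k}(D),z_1,\dots,z_r,{}_ny]=0\qquad\text{for all sufficiently large }k.
$$
\end{lemma}

\begin{proof}
Let $y\in L_e$ and $z_i\in L_{d_i}$ be the images of $g\in C_{G_e}(B)$ and $h_i\in C_{G_{d_i}}(B)$, and put $d=\sum d_i$. In the integral group ring write
$$
(h_1-1)\cdots(h_r-1)=\sum_{h\in T}\alpha_hh,
$$
where $T$ is a finite subset of $C_G(B)$.

For each $h\in T$ apply Lemma~\ref{l-ident} to the element $g_h=hgh^{-1}\in C_{G_e}(B)$, with $H=C_G(D)$ and $M=G_{d+1}$. We obtain conjugates $g_{h,1},\dots,g_{h,n}$ of $g_h$, each congruent to $g_h$ modulo $G_{e+d+1}$, such that
\begin{equation}\label{e-gh}
[u,g_{h,1},\dots,g_{h,n}]=1\qquad\text{for all }u\in C_{G_k}(D)
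\end{equation}
as soon as $k$ is large. By appending further entries $g_h$ we make $n$ the same for all $h\in T$.

Put $m=ne+d+1$, and take $k\geq m$ so large that \eqref{e-gh} holds for all $h\in T$. Then $W=G_k/G_{k+m}$ is abelian. Regard it as an additively written $G$-module, filtered by the images of $G_k,G_{k+1},\dots$. The operators $g_h-1$ and $g_{h,j}-1$ raise the filtration degree by at least $e$, and their differences raise it by at least $e+d+1$. Hence
$$
(g_{h,1}-1)\cdots(g_{h,n}-1)-(g_h-1)^n
$$
raises it by at least $m$, and so is zero on $W$.

Let $\bar u\in W$ be the image of $u\in C_{G_k}(D)$. By \eqref{e-gh} we get $\bar u(g_h-1)^n=0$, that is, $\bar uh(g-1)^n=0$. Summing with the coefficients $\alpha_h$ gives
$$
\bar u(h_1-1)\cdots(h_r-1)(g-1)^n=0.
$$
Thus $[u,h_1,\dots,h_r,{}_ng]\in G_{k+d+ne+1}$, which is the required equation in $L$.
\end{proof}

\begin{proposition}\label{p-lie}
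For every maximal ideal $\mathfrak m$ of the abstract ring $\Lambda$, the Lie algebra $\bar L=L/\mathfrak mL$ over the field $\Lambda/\mathfrak m$ is nilpotent.
\end{proposition}

\begin{proof}
Averaging shows that $C_{\bar L_i}(B)$ is the image of $C_{L_i}(B)$ for every $B\leq A$. Hence Lemmas~\ref{l-pi} and~\ref{l-nil} hold in $\bar L$. Replace each variable in \eqref{e-lin} by a commutator in $k$ new variables. This gives an identity of $C_{\bar L}(A)$. It is non-trivial over any field, because in its associative expansion the product of the variables in their natural order has coefficient $1$. By Theorem~\ref{t-bz}, $\bar L$ is PI.

Let $\tilde L=\bigoplus_i\tilde L_i$ be obtained from $\bar L$ by extending the field to its algebraic closure. Then $\tilde L$ is PI, and it is the direct sum of the common eigenspaces $\tilde L(\psi)$ of $A$, where $\psi$ runs over the characters of $A$. We have $[\tilde L(\psi),\tilde L(\eta)]\subseteq\tilde L(\psi\eta)$.

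For the subgroups $K\leq A$ with cyclic quotient we prove the following by induction on $|A:K|$.

\medskip
\noindent$(*_K)$ \emph{If a subalgebra $H$ is generated by finitely many homogeneous elements of $C_{\bar L}(K)$, then the operators $\ad h$, $h\in H$, on $\bar L$ generate a nilpotent associative algebra.}
\medskip

Note that $(*_K)$ makes every element of $\tilde L(\eta)$ with $\ker\eta=K$ ad-nilpotent in $\tilde L$. Indeed, such an element is a linear combination of finitely many homogeneous elements of $C_{\bar L}(K)$.

In proving $(*_K)$ we can enlarge $H$ and assume it to be $A$-invariant. Let $\tilde H$ be its span in $\tilde L$. Fix a character $\theta$ of $K$, and let $V$ be the sum of the $\tilde L(\psi)$ over all extensions $\psi$ of $\theta$ to $A$. This subspace is invariant under $\ad\tilde H$. By Lemma~\ref{l-char} there are $(B,D)\in\F$ with $B\leq K$ and an extension $\psi_0$ of $\theta$ that is trivial on $D$.

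Let $\pi_\psi$ be the projection of $V$ onto $\tilde L(\psi)$, and put $\pi=\pi_{\psi_0}$. Let $R$ be the algebra of operators on $V$ generated by all the $\pi_\psi$ and by $\ad\tilde H$. Consider its ideal $I=R\pi R$.

\smallskip
\emph{Step 1. The operators $\ad h$, $h\in\tilde H$, generate a nilpotent algebra modulo $I$.}
The algebra $\tilde H$ is generated by finitely many common eigenvectors of $A$. Any commutator $\xi$ in them lies in some $\tilde L(\eta)$ with $K\leq\ker\eta$. If $\ker\eta\ne K$, then $\xi$ is ad-nilpotent by induction.

Suppose that $\ker\eta=K$. Then $\eta$ generates the character group of $A/K$. So for each extension $\psi$ of $\theta$ there is $j$ with $0\leq j<|A:K|$ and $\psi\eta^j=\psi_0$, whence
$$
\pi_\psi(\ad\xi)^j=\pi_\psi(\ad\xi)^j\pi\in I.
$$
Since $\sum\pi_\psi=1$, we get $(\ad\xi)^{|A:K|}\in I$. In both cases $\ad\xi$ is nilpotent modulo $I$, and Lemma~\ref{l-assoc} applies in $R/I$.

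\smallskip
\emph{Step 2. For every homogeneous $y\in H$, the operator $\ad y$ is nilpotent on $V$.}
By Step~1 we have $(\ad y)^c\in I$ for some $c$. For $\xi\in\tilde H\cap\tilde L(\eta)$ we have $(\ad\xi)\pi_\psi=\pi_{\psi\eta^{-1}}\ad\xi$, so in any product the projections can be moved to the left. It follows that $\pi R$ is spanned by the operators $\pi\ad z_1\cdots\ad z_r$, where $r\geq0$ and the $z_i$ are homogeneous elements of $H$. Hence $(\ad y)^c$ is a finite sum of operators
$$
\rho\,\pi\ad z_1\cdots\ad z_r,\qquad\rho\in R,
$$
with such $z_i$.

Put $V_k=V\cap\bigoplus_{i\geq k}\tilde L_i$. Since $R$ preserves $V_k$ and $\psi_0$ is trivial on $D$, the space $V_k\rho\pi$ lies in the span of the $C_{\bar L_i}(D)$ with $i\geq k$. Also $y$ and the $z_i$ lie in $C_{\bar L}(K)\subseteq C_{\bar L}(B)$. Applying Lemma~\ref{l-nil} to each of the finitely many summands, we find $n$ and $k$ with $V_k(\ad y)^{c+n}=0$. As $V(\ad y)^k\subseteq V_k$, Step~2 follows.

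\smallskip
The algebra $\tilde L$ is the sum of the finitely many spaces $V$ corresponding to the characters $\theta$ of $K$. Hence all homogeneous elements of $H$ are ad-nilpotent in $\bar L$. Commutators in the homogeneous generators of $H$ are homogeneous, so a second application of Lemma~\ref{l-assoc}, now over $\Lambda/\mathfrak m$, proves $(*_K)$.

Finally, $\tilde L$ is generated by finitely many common eigenvectors of $A$. Every commutator in them lies in some $\tilde L(\eta)$, and is ad-nilpotent by $(*_{\ker\eta})$. By Theorem~\ref{t-z}, $\tilde L$ is nilpotent, and so is $\bar L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pronilp}]
Let $I_i$ be the annihilator of $L_i$ in $\Lambda$. These ideals form an ascending chain, since $L_{i+1}=[L_i,L_1]$. If all of them were proper, they would lie in one maximal ideal $\mathfrak m$. By Proposition~\ref{p-lie} we would have $L_c=\mathfrak mL_c$ for some $c$. As $L_c$ is finitely generated, Nakayama's lemma would give an element of $1+\mathfrak m$ in $I_c\subseteq\mathfrak m$, which is impossible. Hence $L_c=0$ for some $c$. Then $G_c=G_{c+1}$, so $G_c=\gi(G)=1$.
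\end{proof}

\section{Profinite groups}\label{s-prof}

It remains to prove that $\gi(G)$ is finite for every $\F$-group $G$. We begin with the action on a single chief factor.

\begin{lemma}\label{l-module}
Let $A$ act coprimely on a finite group $P$, and let $W$ be an irreducible $\mathbb F_p[PA]$-module, where $p\nmid|A|$. Suppose that for all $(B,D)\in\F$ every $p'$-element of $C_P(B)$ acts trivially on $C_W(D)$. Then $P$ acts trivially on $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-coprime} we can assume that $P$ acts faithfully. It is enough to show that $P$ is a $p$-group, since then $C_W(P)$ is a non-zero submodule.

Otherwise, for some prime $r\ne p$ there is a non-trivial $A$-invariant Sylow $r$-subgroup. Choose in it a minimal non-trivial $A$-invariant subgroup $Q$. Then $Q$ is elementary abelian and irreducible under $A$. Hence $K=C_A(Q)$ has cyclic quotient in $A$, and $[Q,a]=Q$ for all $a\in A\setminus K$.

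Extend the scalars of $W$ to the algebraic closure of $\mathbb F_p$. The abelian $p'$-group $Q\times K$ has a common eigenvector $v$ on which $Q$ acts by a character $\lambda\ne1$. Let $K$ act on $v$ by $\theta$. By Lemma~\ref{l-char} there is $(B,D)\in\F$ such that $B\leq K$ and $D\cap K$ fixes $v$.

The vector $w=\sum_{d\in D}vd$ is fixed by $D$. No element of $A\setminus K$ fixes $\lambda$, so the component of $w$ in the $\lambda$-eigenspace of $Q$ is $|D\cap K|v\ne0$. Thus $Q$ does not fix $w$. This contradicts the hypothesis, since $Q\leq C_P(B)$ and $w$ lies in the span of $C_W(D)$.
\end{proof}

\begin{proposition}\label{p-ext}
Let $G$ be a countably based $\F$-group, and $M$ a pronilpotent $A$-invariant normal subgroup. If $\gi(G/M)$ is finite, then $\gi(G)$ is finite.
\end{proposition}

\begin{proof}
We can assume that $M$ is infinite. Choose a chain $M=M_0>M_1>\cdots$ of normal subgroups of $GA$ with trivial intersection such that each $W_i=M_i/M_{i+1}$ is a finite chief factor of $GA$. Since $M$ is pronilpotent, $W_i$ is an elementary abelian $p_i$-group for some prime $p_i$, and $M$ centralizes it. We first show that $G$ centralizes all but finitely many of the $W_i$.

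Fix $(B,D)\in\F$. Let $Z_k$ be the set of all $g\in C_G(B)$ such that, for every $i\geq k$, the $p_i'$-part of $g$ acts trivially on $C_{W_i}(D)$. An equivalent requirement is that some power of $g-1$ annihilates $C_{W_i}(D)$. The sets $Z_k$ are closed and increase with $k$.

They also cover $C_G(B)$. Indeed, apply Lemma~\ref{l-ident} to $g\in C_G(B)$, $H=C_G(D)$, and $M$. For large $i$ we have $M_i\leq N$. The conjugates $g^{t_j}$ act on $W_i$ as $g$ does, because $t_j\in M$. Hence $C_{W_i}(D)(g-1)^n=0$ by Lemma~\ref{l-coprime}.

So some $Z_k$ contains a coset $g_0C_0$, where $C_0=C_G(B)\cap U$ for an open normal subgroup $U$ of $G$. Let bars denote images in $G/M$. By shrinking $U$ we arrange that $\bar U\cap\gi(\bar G)=1$. For any $g\in G$ the group $\langle\bar g\rangle\bar U$ then embeds in
$$
\bar G/\gi(\bar G)\times\langle\bar g\rangle\bar U/\bar U,
$$
and so is pronilpotent. In a pronilpotent group, taking $p'$-parts is a homomorphism. Consequently $Z_l\cap\langle g\rangle C_0$ is a subgroup for every $l$ and every $g\in C_G(B)$.

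Taking $g=g_0$ gives $C_0\subseteq Z_k$. If $l\geq k$ is so large that $Z_l$ contains a transversal of $C_0$ in $C_G(B)$, then the same remark gives $Z_l=C_G(B)$. Choose one such $l$ for all pairs in $\F$. Lemma~\ref{l-module}, applied to $P=G/C_G(W_i)$, now shows that
\begin{equation}\label{e-central}
[M_i,G]\leq M_{i+1}\qquad\text{for all }i\geq l.
\end{equation}

Put $R=\gi(G)$. By \eqref{e-central}, for $i\geq l$ the subgroup $M_l/M_i$ lies in a finite term of the upper central series of $G/M_i$, and so it is centralized by $R$. Hence $[R,M_l]=1$. The index of $R\cap M_l$ in $R$ is finite, since $\gi(G/M)$ and $M/M_l$ are finite. By Schur's theorem \cite[10.1.4]{rob}, $[R,R]$ is finite. We factor it out; the images of the $M_i$ still have trivial intersection and satisfy \eqref{e-central}.

Now $R$ is abelian, and it is a module for the pronilpotent group $G/R$, with $R=[R,G]$. Let $R_p$ be the Sylow $p$-subgroup of $R$, and $T$ the Hall $p'$-subgroup of $G/R$. The group $G$ acts on $R_p/[R_p,T]$ as a pro-$p$ group, so the equality $R_p=[R_p,G]$ forces $R_p=[R_p,T]$. By coprime action $C_{R_p}(T)=1$. On the other hand, $T$ centralizes all factors of the chain $R_p\cap M_i$, $i\geq l$, and therefore centralizes $R_p\cap M_l$. Thus $R_p\cap M_l=1$ for every $p$. Hence $R\cap M_l=1$, and $R$ is finite.
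\end{proof}

To apply this proposition we need a suitable normal series, which will come from information on $C_G(A)$. The next two lemmas do not involve automorphisms. Given $g\in G$, we call $x\in G$ \emph{$g$-periodic} if $[x,{}_ng]=x$ for some $n\geq1$.

\begin{lemma}\label{l-periodic}
Let $N$ be a normal subgroup of a finite group $G$, and let $g\in G$. If some coset of $N$ contains exactly one $g$-periodic element, then $[N,g]\leq F(G)$.
\end{lemma}

\begin{proof}
Put $f(x)=[x,g]$, and choose $m\geq1$ such that $f^m$ is idempotent. Then $f^m$ maps $G$ onto the set of $g$-periodic elements and fixes each of them. Let $s$ be the only $g$-periodic element of $Ns$. Since $f$ induces a map on $G/N$, we have
\begin{equation}\label{e-us}
f^m(us)=s\qquad\text{for all }u\in N.
\end{equation}
Put $s_j=f^j(s)$ for $0\leq j\leq m$. If $t\in Ns_j$ is $g$-periodic, then $f^{m-j}(t)=s$, and so $t=s_j$. Thus $s_j$ is the only $g$-periodic element of $Ns_j$.

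The subgroup $S=\langle s_0,\dots,s_m\rangle$ is normalized by $g$, because $x^g=xf(x)$. Put $Y=C_N(S)$. We claim that
\begin{equation}\label{e-y}
v\in N\ \text{ and }\ [v,g]\in Y\quad\text{imply}\quad v\in Y.
\end{equation}
Indeed, in this case $g^v=g[v,g]^{-1}$ acts on $S$ as $g$ does, so each $s_j$ is $g^v$-periodic. Then $vs_jv^{-1}$ is a $g$-periodic element of $Ns_j$, and so equals $s_j$. This proves \eqref{e-y}.

We have $f(us_j)=[u,g]^{s_j}s_{j+1}$ for $j<m$. If $u\in N\setminus Y$, then $[u,g]^{s_j}\in N\setminus Y$ by \eqref{e-y}. By induction $f^m(us)\in(N\setminus Y)s$, contrary to \eqref{e-us}. Hence $N=Y$. The same formula now gives $f^m(us)=f^m(u)s$, so $f^m(u)=1$ for all $u\in N$.

Thus $g$ is an Engel element of $N\langle g\rangle$. By Baer's theorem \cite[12.3.7]{rob} it lies in $F(N\langle g\rangle)$, whence $[N,g]\leq F(N)\leq F(G)$.
\end{proof}

The passage through Baer's theorem to finite conjugacy classes modulo $F(G)$, which we make next, is also used in \cite{ks-prime}.

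\begin{lemma}\label{l-noaut}
If every element of a countably based profinite group $G$ has a small local sink on $G$, then $\gi(G)$ is finite.
\end{lemma}

\begin{proof}
Let $g\in G$, and let $U$ be an open normal subgroup on which $g$ has a sink of cardinality less than $2^{\aleph_0}$. Put $f(x)=[x,g]$. In each finite quotient the sequence of maps $f^{n!}$ stabilizes at a retraction onto the set of $g$-periodic elements. Hence $\varepsilon(x)=\lim_nf^{n!}(x)$ exists and is continuous, and $X=\varepsilon(U)$ is a closed subset of $U$.

Every $f^n$ is injective on $X$, since $f$ permutes the $g$-periodic elements of each finite quotient. By Lemma~\ref{l-const}, $X$ has an isolated point $s$. Choose an open normal subgroup $N\leq U$ of $G$ with $X\cap Ns=\{s\}$.

Let $M\leq N$ be an open normal subgroup of $G$. If $x\in Ns$ has a $g$-periodic image in $G/M$, then $\varepsilon(x)\in X\cap Mx$, and so $\varepsilon(x)=s$ and $Mx=Ms$. Therefore Lemma~\ref{l-periodic} applies to $N/M$ in $G/M$. As this holds for all such $M$, we obtain $[N,g]\leq F(G)$.

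Thus all conjugacy classes of $G/F(G)$ are finite. A profinite group with this property has finite derived subgroup by Shalev \cite[Lemma~2.6]{sha}. It remains to apply Proposition~\ref{p-ext} with the trivial operator group, the complete family $\{(1,1)\}$, and $M=F(G)$.
\end{proof}

The last ingredient combines theorems of Wang and Chen \cite{wan-che} on solubility and of Turull \cite{tur} on Fitting height.

\begin{theorem}\label{t-height}
If a finite abelian group $A$ acts coprimely on a finite group $P$ and $C_P(A)$ is nilpotent, then $P$ is soluble, and its Fitting height is bounded in terms of $|A|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-crit}(a)]
By Theorem~\ref{t-pronilp}, $G/\gi(G)$ is locally nilpotent. Suppose that $\gi(G)$ is infinite. Choose $A$-invariant open normal subgroups $N_j$ with $|\gi(G/N_j)|\geq j$. Passing to $G/\bigcap_jN_j$, we can assume that $G$ is countably based.

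By \eqref{e-ca} and Lemma~\ref{l-noaut}, the subgroup $\gi(C_G(A))$ is finite. Let $H$ be an $A$-invariant open normal subgroup of $G$ that meets it trivially. Then $C_H(A)$ is pronilpotent. By Lemma~\ref{l-coprime} and Theorem~\ref{t-height}, the finite quotients of $H$ are soluble of bounded Fitting height. Hence the series defined by $H_1=H$ and $H_{i+1}=\gi(H_i)$ reaches $1$. Its terms are $A$-invariant and normal in $G$.

The group $G/H_1$ is finite. If $\gi(G/H_i)$ is finite, then so is $\gi(G/H_{i+1})$, by Proposition~\ref{p-ext} applied to $G/H_{i+1}$ with $M=H_i/H_{i+1}$. By induction $\gi(G)$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We check that the pairs $(A_i,A_{i+1})$ form a complete family. The subgroups of $A$ with cyclic quotient are $A,A_0,\dots,A_q$. If $K=A_i$, then $(A_i,A_{i+1})$ satisfies \eqref{e-complete} for every $J$, since $A_{i+1}\cap A_i=1$. If $K=A$, we take any $i$ with $A_{i+1}\leq J$. Now apply Theorem~\ref{t-crit}(a).
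\end{proof}

\section{Incomplete families}\label{s-sharp}

Both remaining proofs use the following construction. Let $K,J\leq A$ have cyclic quotients. Choose primes $r\equiv1\pmod{|A|}$ and $p\equiv1\pmod{r|A|}$. Let $A$ act with kernel $K$ on a group $Q$ of order $r$, and let $\psi\colon A\to\mathbb F_p^*$ be a homomorphism with kernel $J$. Take a one-dimensional $\mathbb F_p[Q\times K]$-module on which $Q$ acts faithfully and $K$ acts by $\psi$, and let $W$ be the induced module of $QA$. Then $W=[W,Q]$, and the central subgroup $K$ of $QA$ acts on $W$ by the scalars $\psi$.

Let $V=W^{\N}$ be the Cartesian power, and put $\Gamma=V\rtimes Q$. This is a metabelian, locally finite, profinite group with a coprime action of $A$. Since $\gi(\Gamma)=V$ is infinite, $\Gamma$ is not finite-by-(locally nilpotent). For $S\leq A$ we have $C_\Gamma(S)=C_V(S)C_Q(S)$, and
\begin{equation}\label{e-example}
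C_Q(S)=1\ \text{ if }S\not\leq K,\qquad C_V(S)=1\ \text{ if }S\cap K\not\leq J.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-crit}(b)]
Choose $K,J$ for which no pair in $\F$ satisfies \eqref{e-complete}, and form $\Gamma$. Let $(B,D)\in\F$ and $g\in C_\Gamma(B)$. If $B\not\leq K$, then $g\in V$ by \eqref{e-example}, so $[x,g,g]=1$ for all $x\in\Gamma$. If $B\leq K$, then $D\cap K\not\leq J$, so $C_\Gamma(D)\leq Q$. In this case the finite group $\langle Q,g\rangle$ is an Engel sink of $g$ on $C_\Gamma(D)$.
\end{proof}

In particular, if the pair $(A_i,A_{i+1})$ in Theorem~\ref{t-main} is omitted, or is replaced by $(A_i,A_i)$, then \eqref{e-complete} fails for $K=A_i$ and $J=A_{i+1}$. The theorem then becomes false even for finite sinks.

\begin{proof}[Proof of Corollary~\ref{c-engel}]
Suppose that $\F^*$ is complete and that $G$ satisfies the Engel condition in (ii). For $(B,D)\in\F$, the elements of $C_G(BD)$ are right Engel in $C_G(B)$. By Heineken's lemma \cite[12.3.1]{rob} the inverse of a right Engel element is left Engel. Hence the Engel condition holds for all pairs in $\F^*$, and in particular $G$ is an $\F^*$-group.

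Let $P$ be the quotient of $G$ by an $A$-invariant open normal subgroup. The same condition holds in $P$ with a single $n$, and therefore it holds in $P^{\N}$. By Theorem~\ref{t-crit}(a) the group $\gi(P^{\N})=\gi(P)^{\N}$ is finite, so $P$ is nilpotent. Thus $G$ is pronilpotent, and it is locally nilpotent by Theorem~\ref{t-pronilp}.

Conversely, suppose that no pair in $\F^*$ satisfies \eqref{e-complete} for certain $K,J$, and form $\Gamma$. Let $(B,D)\in\F$. By \eqref{e-example} there are three cases.
\begin{itemize}
\item If $B\not\leq K$, then $C_\Gamma(B)\leq V$.
\item If $B\leq K$ and $D\not\leq K$, then $D\cap K\not\leq J$, so $C_\Gamma(D)=1$.
\item If $BD\leq K$, then $D\not\leq J$, and also $B\not\leq J$ because $(BD,B)\in\F^*$. So $C_\Gamma(B)=C_\Gamma(D)=Q$.
\end{itemize}
In each case $[x,g,g]=1$ for all $g\in C_\Gamma(B)$ and $x\in C_\Gamma(D)$. Since $\Gamma$ is not locally nilpotent, (ii) fails.
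\end{proof}

\end{document}
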